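\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[scale=.8]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ddr}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{\bf Speed and scaling limit of the frog model with large initial populations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The growth rate of the one-dimensional continuous-time frog model is determined for populations $\eta$ with no logarithmic moment. If $\Lambda(u)=\sqrt{2\E[u\wedge\ln\eta]}$ satisfies $u\Lambda'(u)\to\kappa\in[0,1)$, the front at time $t$ is at $t\exp\big((1+o(1))\Lambda(t)/(1-\kappa)\big)$. When the frogs sleep on a half-line, the rescaled front converges to a stable subordinator of index $1-\kappa$, which is the inverse local time of an extremal shot noise process.
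\end{abstract}

\noindent{\bf Key words.} Frog model, Stochastic combustion, Superlinear growth, Functional limit theorem, Extremal shot noise process, Stable subordinator.

\section{Introduction and main results}

This article describes the front of the continuous-time frog model on $\Z$ when it travels faster than linearly. In this model, also called stochastic combustion, $\eta(x)$ particles (frogs) sleep at each site $x$, and the $\eta(x)$ are i.i.d. The frogs at the origin wake up at time $0$. Awake frogs perform independent simple symmetric random walks with jump rate $1$, and wake up every frog they meet. The construction is recalled in Section \ref{sec:passage}.

With one frog per site, Ram\'irez and Sidoravicius \cite{RS} proved linear growth and a shape theorem. Comets et al.\ \cite{CQR} showed that the one-dimensional front has Gaussian fluctuations. In discrete time the speed is at most $1$, and a shape theorem holds whatever the law of $\eta$, see Alves et al.\ \cite{AMPR}. Deijfen et al.\ \cite{DHL} asked whether a heavy tail for $\eta$ can make the continuous-time model superlinear, and Bezborodov et al.\ \cite{BDK} showed that it can. Bezborodov and Krueger \cite{BK} then proved that the spread on $\Z$ is linear if $\E[\ln^+\eta]<\infty$, and gave two sufficient conditions for superlinear spread. Sufficient conditions for explosion and for non-explosion are in Bezborodov et al.\ \cite{BDKu}.

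These results tell the regimes apart, but leave the quantitative problem open: where is a superlinear front at time $t$, and what does it look like after rescaling? To our knowledge, neither question has been answered for any law of $\eta$. We answer both under one assumption on the tail.

The starting point is an idea of Foucart and Yuan \cite{FY}, which for Galton--Watson processes goes back to Iksanov and Kabluchko \cite{IK}. When the batches of immigrants in a branching process have no logarithmic moment, one should take logarithms. Sums then become maxima, exponential decay becomes a linear drift, and the population turns into an \textit{extremal shot noise} process (ESN). We apply this to the frogs that travel at a prescribed high speed, with space in the role of time. The new feature is that the decay rate is not a parameter of the model. It is the logarithm of the speed of the front, which is the unknown.

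\smallskip
\textbf{Notation.} Throughout, $\eta\geq1$ almost surely. We put $L(x):=\ln\eta(x)$, $L:=L(0)$ and
\[
\bar G(u):=\P(L>u),\qquad \Lambda(u):=\sqrt{2\,\E[L\wedge u]}.
\]
We denote by $X^{\Z}_t$ the rightmost site visited by time $t$. We denote by $X_t$ the same quantity when the frogs of the negative sites are removed; the remaining frogs still walk on $\Z$. In the latter model, $T(z)$ is the time at which $z\geq0$ is first visited. Weak convergence in the Skorokhod space is written $\Longrightarrow$. Intervals of sites are intervals of $\Z$. The letter $C$ denotes finite constants that may change from line to line.

\begin{assumption}[$\mathbb H$]
\[
\E[L]=\infty\quad\text{and}\quad \frac{u\,\bar G(u)}{\Lambda(u)}\underset{u\to\infty}{\longrightarrow}\kappa\in[0,1).
\]
\end{assumption}

We set $\theta:=1-\kappa$.

\begin{remark}
The ratio in $\mathbb H$ is $u\Lambda'(u)$, so that $\Lambda(u)=(\kappa+o(1))\ln u$. For $\kappa>0$, the assumption is equivalent to $\P(\eta>k)\sim\kappa^2\ln\ln k/\ln k$. For $\kappa=0$, it does not require regular variation of $\bar G$.
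\end{remark}

Our first result gives the growth rate.

\begin{theorem}\label{thm:rate}
Assume $\mathbb H$. Then
\[
\frac{\ln(X^{\Z}_t/t)}{\Lambda(t)}\underset{t\to\infty}{\longrightarrow}\frac1{1-\kappa}\quad\text{in probability},
\]
and the same holds for $X_t$.
\end{theorem}

\begin{example}
Let $\P(\eta>k)\sim c\,(\ln\ln k)^{\beta}/\ln k$ with $c>0$. Below, $o(1)$ tends to $0$ in probability.
\begin{enumerate}
\item If $-1<\beta<1$, then $\kappa=0$ and
\[
X^\Z_t=t\exp\Big((1+o(1))\sqrt{\tfrac{2c}{1+\beta}}\,(\ln t)^{(1+\beta)/2}\Big).
\]
The case $\beta=0$ is the tail called Log case in \cite{FY}. The speed is then $e^{(1+o(1))\sqrt{2c\ln t}}$.
\item If $\beta=1$ and $c<1$, then $\kappa=\sqrt c$ and
\[
X^\Z_t=t^{\frac1{1-\sqrt c}+o(1)}.
\]
Every growth exponent in $(1,\infty)$ therefore occurs.
\end{enumerate}
\end{example}

Let $(\sigma_s,s\geq0)$ be the subordinator with Laplace exponent $\lambda\mapsto\lambda^\theta/\Gamma(1+\theta)$, and let $\ell_x:=\inf\{s:\sigma_s>x\}$. The process $\ell$ is continuous and $\E[\ell_x]=x^\theta$. If $\kappa=0$, then $\sigma_s=s$ and $\ell_x=x$. Our main result is the following scaling limit.

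\begin{theorem}\label{thm:limit}
Assume $\mathbb H$. There is a non-decreasing sequence $a(n)$, regularly varying with index $\theta$, such that $\ln(n/a(n))\sim\Lambda(n)$ and
\begin{equation}\label{eq:main}
\Big(\frac{T(\lfloor nx\rfloor)}{a(n)},\,x\geq0\Big)\underset{n\to\infty}{\Longrightarrow}(\ell_x,\,x\geq0).
\end{equation}
With $\hat a(t):=\min\{n:a(n)\geq t\}$, the finite-dimensional laws of $(X_{st}/\hat a(t),s\geq0)$ converge, as $t\to\infty$, to those of $\sigma$.
\end{theorem}

Thus for $\kappa>0$ the front obeys no law of large numbers and advances by macroscopic bursts. The same normalisation is correct on the whole line.

\begin{theorem}\label{thm:line}
Assume $\mathbb H$. If $\kappa=0$, then $X^\Z_t/\hat a(t)\to1$ in probability. If $\kappa>0$, then $\ln(X^\Z_t/\hat a(t))$ is bounded in probability as $t\to\infty$.
\end{theorem}

\begin{remark}
On $\Z$ with $\kappa>0$, a burst of one front can overtake the other front. We obtain the exact order of $X^\Z_t$ in this case, but do not identify its limit law. The sequence $a(n)$ is the mean of an auxiliary passage time, see \eqref{eq:a}, and is explicit only to the precision stated. Empty sites, higher dimensions and $\kappa\geq1$ are not treated.
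\end{remark}

\section{Background on the frog model and on ESN processes}

\subsection{Passage times}\label{sec:passage}

Attach to each site $y$ an infinite sequence of independent walks started from $y$, independent of $\eta$. These walks and $\eta(y)$ form the \textit{data at $y$}. Let $\zeta(y,z)$ be the first time at which one of the first $\eta(y)$ walks hits $z$. It increases as $z$ moves away from $y$. A \textit{chain} is a finite sequence of sites $x_0,\dots,x_k$, and its duration is $\sum_i\zeta(x_{i-1},x_i)$. The time $T^\Z(z)$ of the first visit to $z$ is the infimum of the durations of the chains from $0$ to $z$, see e.g.\ \cite{AMPR}. The time $T(z)$ is the same infimum over chains in $\Z_+$. It is finite and non-decreasing in $z$, and $X_t=\sup\{z:T(z)\leq t\}$.

Let $p(r,s)$ be the probability that one walk from $0$ hits $r\geq1$ by time $s$. This requires at least $r$ jumps, and it happens if there are exactly $r$ jumps, all to the right. Together with the reflection principle, this gives
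\begin{equation}\label{eq:walk}
e^{-s}\Big(\frac s{2r}\Big)^r\leq p(r,s)\leq\Big(\frac{es}r\Big)^r,\qquad 1-p(r,s)\leq\frac{Cr}{\sqrt s}.
\end{equation}
Hence, for $|z-y|=r$,
\begin{align}
\P(\zeta(y,z)\leq s\mid\eta)&\leq\exp\big(L(y)+r\ln(es/r)\big),\label{eq:fast}\\
\P(\zeta(y,z)>s\mid\eta)&\leq\exp\big(-\exp\big(L(y)-s-r\ln(2r/s)\big)\big).\label{eq:slow}
\end{align}

The mean of $T(1)$ may be infinite. To avoid this, we let a unit step use a few frogs from behind, in the spirit of the auxiliary fronts of \cite{RS,CQR}. Fix an integer $J>4/\theta$ and set
\[
\tau(y):=\min_{y-J\leq w\leq y}\zeta(w,y+1),\qquad
\chi(y,z):=\begin{cases}\tau(y)&\text{if }z=y+1,\\ \zeta(y,z)&\text{if }z\geq y+2.\end{cases}
\]
For $x\leq z$, let $F(x,z)$ be the minimum of $\sum_i\chi(x_{i-1},x_i)$ over \textit{increasing} chains from $x$ to $z$, with $F(x,x)=0$. A minimising chain is called optimal. Put
\begin{equation}\label{eq:a}
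f(z):=F(0,z),\qquad a(z):=\E[f(z)],\qquad \tau^*_n:=\max_{0\leq y\leq n}\tau(y).
\end{equation}

\begin{lemma}\label{lem:F}
\begin{itemize}
\item[(i)] The law of $F$ is translation invariant, and $F(x,z)$ depends only on the data in $[x-J,z)$. For $x\leq y\leq z$, one has $F(x,z)\leq F(x,y)+F(y,z)$ and $0\leq F(x,z+1)-F(x,z)\leq\tau(z)$.
\item[(ii)] Any chain from $x$ to $z$ that stays in $[x,\infty)$ has duration at least $F(x,z)$.
\item[(iii)] $f(z)\leq T(z)\leq T(J)+f(z)$ for all $z\geq0$.
\item[(iv)] $\E[\tau(y)^{J/2}\mid\eta]\leq C$, and $\|\tau^*_n\|_2\leq Cn^{2/J}$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), only monotonicity needs an argument. If a chain to $z+1$ skips $z$, shorten its last step and use $\chi(y,z)\leq\zeta(y,z)\leq\chi(y,z+1)$. For (ii), a backward step does not increase $F(x,\cdot)$, and a forward step increases it by at most $\chi\leq\zeta$. This also gives the first inequality of (iii). Since $T$ is non-decreasing, $T(z)\leq T(y)+\chi(y,z)$ for $0\leq y<z$, except possibly when $z=y+1\leq J$. In all cases
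\[
(T(z)-T(J))^+\leq(T(y)-T(J))^++\chi(y,z),
\]
and we sum along an optimal chain. Finally, $\P(\tau(y)>s\mid\eta)\leq Cs^{-(J+1)/2}$ by \eqref{eq:walk}, which gives (iv).
\end{proof}

\subsection{Shot noise structure and heuristics}

Nothing in this subsection is used in the proofs. By \eqref{eq:walk}, about $\eta(y)e^{-k(x-y)}$ frogs from $y$ reach $x>y$ at an average speed $e^k$, when $k$ is large. As in \cite{FY}, the sum over $y$ is governed by its largest term:
\[
\frac1k\ln\sum_{0\leq y\leq x}\eta(y)e^{-k(x-y)}\approx\max_{0\leq y\leq x}\Big(\frac{L(y)}k-(x-y)\Big).
\]
The right-hand side is an ESN with slope $-1$. If $e^k$ exceeds the speed of the front, the sites where this process is positive are crossed almost for free. Time is then spent on its zero set.

Suppose that the front covers a distance $r$ at speed $e^{k(r)}$. A site is useful at distance $r$ when $L>rk(r)$. The density of the zero set at scale $r$ is then about $\exp(-\int^r\bar G(jk(j))\ddr j)$, and it should also equal $e^{-k(r)}$. With $u=rk$, this gives $k\,\ddr k\approx\bar G(u)\ddr u$, that is, $k\approx\Lambda$.

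Comparing the frog model with a covering of the line by intervals crossed at a fixed high speed is the method of \cite{BK}, inspired by Gou\'er\'e and Marchand \cite{GM}. In \cite{BDKu} the speed is allowed to vary. Here it depends on the length of each interval, and is tuned to solve the equation above. Since the front is not a function of the ESN, we do not use convergence of generators as in \cite{FY}. We use the marginal laws of the ESN and a Volterra equation instead.

\subsection{Extremal shot noise processes and stable subordinators}

Let $\sum\delta_{(u,\xi_u)}$ be a Poisson point process on $(0,\infty)^2$ with intensity $\ddr u\times\kappa v^{-2}\ddr v$. The ESN $M_x:=\sup_{u\leq x}(\xi_u-(x-u))^+$ satisfies
\begin{equation}\label{eq:ESN}
\P(M_x\leq w-x)=\exp\Big(-\int_0^x\frac{\kappa\,\ddr u}{w-u}\Big)=\Big(1-\frac xw\Big)^\kappa,\qquad 0<x<w.
\end{equation}
See Dombry \cite{Dombry} and Foucart and Yuan \cite{FYESN} for these processes. The closure of the zero set of $M$ has the law of the closed range of $\sigma$, by Fitzsimmons et al.\ \cite{FFS}. This identifies $\ell$ as a local time of $M$, although the proofs do not rely on it.

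We also need the discrete version, studied by Lamperti \cite{Lamperti} and Zerner \cite{Zerner}, among others. Let $(\rho(y),y\geq y_0)$ be i.i.d.\ with values in $\Z_+$. Call $x\geq y_0$ \textit{free} if $y+\rho(y)\leq x$ for all $y\in[y_0,x]$, that is, if the discrete ESN vanishes at $x$. Put $u(0):=1$ and $u(r):=\prod_{j=1}^r\P(\rho<j)$. By independence,
\begin{equation}\label{eq:renewal}
\P(x\text{ is free})=u(x-y_0+1),\qquad\P(x+k\text{ is free}\mid x\text{ is free})=u(k).
\end{equation}

The process $\ell$ will be recognised through a form of Kac's formula, as in the occupation time theorems of Darling and Kac \cite{DK} and Bingham \cite{Bingham}.

\begin{lemma}\label{lem:volterra}
Let $\lambda_1,\dots,\lambda_k>0$ and $d_1,\dots,d_k\geq0$. Set $\lambda(x):=\sum_i\lambda_i\ind_{\{x>d_i\}}$ and $|\lambda|:=\sum_i\lambda_i$. The continuous function $g(x):=\E[\exp(-\sum_i\lambda_i\ell_{(x-d_i)^+})]$ solves
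\begin{equation}\label{eq:volterra}
1-g(x)=\int_0^x\lambda(x-w)\,g(x-w)\,\theta w^{\theta-1}\ddr w.
\end{equation}
Any bounded measurable function that solves \eqref{eq:volterra} for almost every $x>0$ equals $g$ almost everywhere.
\end{lemma}

\begin{proof}
With $x_i:=(x-d_i)^+$, one has
\[
1-e^{-\sum_i\lambda_i\ell_{x_i}}=\int_0^\infty\Big(\sum_i\lambda_i\ind_{\{s<\ell_{x_i}\}}\Big)e^{-\sum_j\lambda_j(\ell_{x_j}-s)^+}\ddr s.
\]
By the Markov property of $\sigma$ at time $s$, the integrand has mean $\E[\lambda(x-\sigma_s)g(x-\sigma_s);\sigma_s<x]$. The potential measure of $\sigma$ is $\theta w^{\theta-1}\ddr w$, whence \eqref{eq:volterra}. After $m$ iterations, the difference of two bounded solutions is at most $C(|\lambda|\Gamma(1+\theta)x^\theta)^m/\Gamma(1+m\theta)$ almost everywhere. This tends to $0$.
\end{proof}

\section{Proofs}

Assumption $\mathbb H$ is in force from now on.

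\subsection{Preparatory results on the tail}

\begin{lemma}\label{lem:tail}
For $b>0$, set $q_b(r):=\bar G(br\Lambda(r))$.
\begin{itemize}
\item[(i)] As $r\to\infty$, $rq_b(r)\to\kappa/b$ and $\sum_{j\leq r}q_b(j)\sim\Lambda(r)/b$.
\item[(ii)] Let $b>\kappa$. Suppose that $\P(\rho=0)>0$ and $\P(\rho\geq r)=q_b(r)+O(e^{-r})$. Then
\[
\ln u(r)\sim-\Lambda(r)/b\quad\text{and}\quad\sum_{j=0}^ru(j)\leq Cru(r)\quad(r\geq1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varphi(r):=br\Lambda(r)$. Since $u\Lambda'(u)$ is bounded at infinity, $\Lambda(\varphi(r))-\Lambda(r)=O(\ln\Lambda(r))$. Therefore $\Lambda(\varphi(r))\sim\Lambda(r)$, and
\[
rq_b(r)=\frac{r\Lambda(\varphi(r))}{\varphi(r)}(\kappa+o(1))\longrightarrow\frac\kappa b.
\]
Moreover $\varphi'(r)\sim b\Lambda(r)$. Outside a countable set, we thus have
\[
(\Lambda\circ\varphi)'(r)=\frac{q_b(r)\varphi'(r)}{\Lambda(\varphi(r))}=(b+o(1))q_b(r).
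\]
Integrating, and using $\Lambda\to\infty$ and the monotonicity of $q_b$, we get (i). The first claim of (ii) follows. For the second, take $\kappa'\in(\kappa/b,1)$. Then $-\ln\P(\rho<j)\leq\kappa'/j$ for large $j$, so $u(j)\leq C(r/(j+1))^{\kappa'}u(r)$ for $0\leq j\leq r$. Summing over $j$ gives the bound.
\end{proof}

We use two more pieces of notation:
\[
h(r):=re^{-\Lambda(r)},\qquad\rho_b(y):=\max\big(\{0\}\cup\{r\geq r_0:L(y)>br\Lambda(r)\}\big).
\]
Here $r$ is an integer and $r_0$ is a large integer depending on $b$. Thus $\P(\rho_b=0)>0$ and $\P(\rho_b\geq r)=q_b(r)$ for $r\geq r_0$. Since $\kappa<1$, the function $h$ is eventually increasing. In particular $h(r')\leq Ch(r)$ for $1\leq r'\leq r$.

\subsection{The mean passage time}

\begin{proposition}\label{prop:mean}
$\ln(n/a(n))\sim\Lambda(n)$. In particular, $a(n)=n^{\theta+o(1)}$.
\end{proposition}

\subsubsection{Proof of Proposition \ref{prop:mean}: upper bound on $a(n)$}

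Fix $b>1$. Let $u$ be associated with $\rho_b$, and put $\tilde\rho:=\rho_b\vee1$.

\smallskip\noindent\underline{Step 1}: cost of a step. We claim that
\begin{equation}\label{eq:stepcost}
\E[\chi(y,y+r)\mid\eta]\leq Ch(r)\qquad\text{for }1\leq r\leq\tilde\rho(y).
\end{equation}
Let $r_0\leq r\leq\rho_b(y)$, so that $\eta(y)\geq e^{br\Lambda(r)}\geq6$. By \eqref{eq:walk}, $p(r,h(r))\geq e^{-r(\Lambda(r)+2)}$. Set three walks aside. If $(b-1)\Lambda(r_0)\geq3$, the probability that none of the others hits $y+r$ by time $h(r)$ is at most $\exp(-e^r/2)$. By \eqref{eq:walk} again, the first of the three hits $y+r$ after a mean time at most $Cr^2$. Hence
\[
\E[\zeta(y,y+r)\mid\eta]\leq h(r)+Cr^2\exp(-e^r/2)\leq Ch(r).
\]
For $2\leq r<r_0$, use $\zeta(y,y+r)\leq\zeta(y,y+r_0)$. For $r=1$, use Lemma \ref{lem:F}-(iv).

\smallskip\noindent\underline{Step 2}: records. Call $y\geq0$ a record if $y+\tilde\rho(y)>w+\tilde\rho(w)$ for all $0\leq w<y$. The site $0$ is a record, and the record that follows $y$ is at most $y+\tilde\rho(y)$. By Lemma \ref{lem:F}-(i),
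\[
f(n)\leq\sum_{y<n,\ y\text{ record}}\chi\big(y,(y+\tilde\rho(y))\wedge n\big).
\]
The records depend only on $\eta$. Given $\tilde\rho(y)=r$, the site $y$ is a record with probability $u(r+y)/u(r)\leq u(y)/u(r)$. Using \eqref{eq:stepcost}, and treating $r>n$ separately, we get
\begin{equation}\label{eq:records}
a(n)\leq C\sum_{y=0}^{n-1}u(y)\sum_{r\geq1}\P(\tilde\rho=r)\frac{h(r)}{u(r)}+Cn\,\P(\tilde\rho>n)\,h(n).
\end{equation}
Let $\gamma:=(1-1/b)/2$. By Lemma \ref{lem:tail},
\[
\frac{h(r)}{u(r)}\leq Cre^{-\gamma\Lambda(r)}\leq C\sum_{j\leq r}e^{-\gamma\Lambda(j)},\qquad Q(j):=\sum_{i=1}^j\P(\tilde\rho\geq i)\leq\Lambda(j)+C.
\]
The series over $r$ in \eqref{eq:records} is therefore at most $C\sum_j(Q(j)-Q(j-1))e^{-\gamma Q(j)}\leq C/\gamma$. Also, $n\P(\tilde\rho>n)$ is bounded. Thus
\[
a(n)\leq Cnu(n)+Ch(n)\leq n\exp\big(-(1/b+o(1))\Lambda(n)\big),
\]
and we let $b\downarrow1$. \qed

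\subsubsection{Proof of Proposition \ref{prop:mean}: lower bound on $a(n)$}

Fix $b\in(\kappa,1)$. We build a set of sites such that each step costs at least a constant times the number of these sites that it passes.

\smallskip\noindent\underline{Step 1}: free sites. For $\delta\in(0,1)$, let
\[
\rho(y):=\rho_b(y)\vee\sup\{r\geq1:\zeta(y,y+r)<\delta h(r)\},\qquad\sup\emptyset:=0.
\]
These variables are i.i.d. Take $r_0$ so large that $(1-b)\Lambda(r_0)\geq2$. For $j\geq r\geq r_0$, \eqref{eq:fast} shows that, on $\{L(y)\leq br\Lambda(r)\}$,
\[
\P(\zeta(y,y+j)<h(j)\mid\eta)\leq\exp\big(bj\Lambda(j)+j(1-\Lambda(j))\big)\leq e^{-j}.
\]
Hence $q_b(r)\leq\P(\rho\geq r)\leq q_b(r)+2e^{-r}$ for $r\geq r_0$. Moreover,
\[
\P(\rho\geq1)\leq\P(\rho\geq r_0)+\P(\zeta(0,1)<\delta r_0)<1
\]
if we fix $r_0$ large and then $\delta$ small. Lemma \ref{lem:tail}-(ii) thus applies to $\rho$. We define free sites from $(\rho(y),y\geq-J)$.

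\smallskip\noindent\underline{Step 2}: thinning. For $i\geq1$, let $r_i$ be the least integer with $\Lambda(r_i)\geq i$. Call a free site $x$ \textit{crowded} if, for some $i\geq i_0$, the interval $[x,x+r_i)$ contains more than $h(r_i)$ free sites. By \eqref{eq:renewal}, Markov's inequality and Lemma \ref{lem:tail},
\[
\P(x\text{ is crowded}\mid x\text{ is free})\leq\sum_{i\geq i_0}\frac{Cr_iu(r_i)}{h(r_i)}\leq C\sum_{i\geq i_0}e^{-(1/b-1)i/2}\leq\frac12
\]
for a large $i_0$, which we fix. Let $\mathcal Z$ be the set of sites $x\geq0$ that are free and not crowded.

For $i\geq i_0$, an interval of $r_i$ sites contains at most $h(r_i)$ points of $\mathcal Z$, as one sees by considering the first of them. If $r_i\leq r<r_{i+1}$, an interval of $r$ sites therefore contains at most $2(r/r_i)h(r_i)\leq2e\,h(r)$ points of $\mathcal Z$. If $r<r_{i_0}$, it contains at most $r\leq e^{i_0}h(r)$. So there is a deterministic $C_1$ such that
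\begin{equation}\label{eq:frostman}
|\mathcal Z\cap[w,w+r)|\leq C_1h(r)\qquad\text{for all }w\text{ and all }r\geq1.
\end{equation}

\smallskip\noindent\underline{Step 3}: conclusion. Let $0\leq y<z$. Then $\chi(y,z)=\zeta(w,z)$ for some $w\in[y-J,y]$. If $[y,z)$ contains a point $x$ of $\mathcal Z$, then $w+\rho(w)\leq x<z$, so that $\zeta(w,z)\geq\delta h(z-w)$. By \eqref{eq:frostman}, in all cases
\[
\chi(y,z)\geq\frac\delta{C_1}|\mathcal Z\cap[y,z)|.
\]
Summing along an optimal chain and taking expectations, we obtain
\[
a(n)\geq\frac\delta{2C_1}\,n\,u(n+J)=n\exp\big(-(1/b+o(1))\Lambda(n)\big).
\]
We let $b\uparrow1$. \qed

\subsection{Preparatory results at the macroscopic scale}

Set $\Delta(w):=f(w+1)-f(w)$ and $w':=w+J+1$. By Lemma \ref{lem:F}-(i), $\Delta(w)$ is independent of $F(w',\cdot)$. By subadditivity, $a(\lceil Kn\rceil)\leq\lceil K\rceil a(n)$ for every $K>0$.

\begin{lemma}\label{lem:L2}
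For each $K>0$, $\|\tau^*_{\lceil Kn\rceil}\|_2=o(a(n))$ and $\|f(\lceil Kn\rceil)\|_2=O(a(n))$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:F}-(iv) and Proposition \ref{prop:mean}, as $2/J<\theta$. For the second, write
\[
f(n)^2=\sum_{w<n}\Delta(w)\big(\Delta(w)+2(f(n)-f(w+1))\big),
\]
and use $f(n)-f(w+1)\leq J\tau^*_{n+J}+F(w',w'+n)$. This gives
\[
\|f(n)\|_2^2\leq2a(n)^2+(2J+1)\|f(n)\|_2\|\tau^*_{n+J}\|_2.
\]
Since $\|f(n)\|_2<\infty$, we get $\|f(n)\|_2=O(a(n))$.
\end{proof}

In particular, events of vanishing probability contribute $o(a(n))$ to the means of the passage times below. We use this without further comment.

At scale $n$, the \textit{reach} of a site $y$ is $R(y):=L(y)/\Lambda(n)$. By Lemma \ref{lem:tail}-(i),
\begin{equation}\label{eq:poisson}
n\,\P(R(y)>nv)\underset{n\to\infty}{\longrightarrow}\frac\kappa v.
\end{equation}
By monotonicity, this convergence is uniform in $v\geq v_0$ for any $v_0>0$. The limit is the tail of the intensity of the ESN $M$. The next lemma says that a step is negligible within the reach, and too slow to be used beyond it.

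\begin{lemma}\label{lem:cutoff}
Fix $K\geq1$ and let $N:=\lceil Kn\rceil$. There is a sequence $\eps_n\to0$ such that the following event $\Omega_n$ has probability tending to $1$. For all distinct $y,z\in[-N,N]$,
\begin{itemize}
\item[(a)] $\zeta(y,z)\leq\eps_na(n)$ if $|z-y|\leq R(y)-\eps_nn$;
\item[(b)] $\zeta(y,z)\geq a(n)/\eps_n$ if $|z-y|\geq R(y)+\eps_nn$;
\item[(c)] $\tau^*_N\leq\eps_na(n)$ and $f(N)<a(n)/\eps_n$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\eps\in(0,1)$ and let $s_\pm:=n\exp\big(-(1\pm\frac\eps{8K})\Lambda(n)\big)$. By Proposition \ref{prop:mean}, $s_+/a(n)\to0$ and $s_-/a(n)\to\infty$. Let $r:=|z-y|\leq4Kn$. If $r\leq R(y)-\eps n$, then
\[
L(y)-s_+-r\ln(2r/s_+)\geq\tfrac12\eps n\Lambda(n)-O(n).
\]
If $r\geq R(y)+\eps n$, then $r\geq\eps n$ and
\[
L(y)+r\ln(es_-/r)\leq-\tfrac12\eps n\Lambda(n)+O(n).
\]
Apply \eqref{eq:slow}, \eqref{eq:fast} and a union bound over the $O(n^2)$ pairs. With probability tending to $1$, (a) and (b) hold with $\eps$ in place of $\eps_n$. So does the first part of (c), by Lemma \ref{lem:L2}. We may therefore let $\eps=\eps_n$ decrease slowly enough to $0$. The second part of (c) then follows from Markov's inequality.
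\end{proof}

\subsection{Regular variation of the mean}

\begin{proposition}\label{prop:RV}
For all $x>0$, $a(\lfloor nx\rfloor)/a(n)\to x^\theta$.
\end{proposition}

\begin{proof}
By Helly's theorem, every sequence of integers tending to $\infty$ has a subsequence along which $a(\lfloor nx\rfloor)/a(n)\to\alpha(x)$ at the continuity points of a finite non-decreasing function $\alpha$ on $(0,\infty)$. In Steps 1 and 2 we work along such a subsequence, with $K$ larger than all the macroscopic positions involved. For integers $x\leq w\leq z$, put
\[
H(x,w,z):=\min_{x\leq y\leq w}F(y,z).
\]
By Lemma \ref{lem:F}-(i),
\begin{equation}\label{eq:H}
F(x,z)-F(x,w)\leq H(x,w,z)\leq F(x,z).
\end{equation}

\smallskip\noindent\underline{Step 1}: increments. Let $0<w<z$ be continuity points of $\alpha$, and let $w_n/n\to w$ and $z_n/n\to z$, with $w_n,z_n$ integers. We claim that
\begin{equation}\label{eq:increments}
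\E[H(0,w_n,z_n)]/a(n)\longrightarrow\alpha(z)-\alpha(w).
\end{equation}
Let $y$ be the last point not exceeding $w_n$ of an optimal chain from $0$ to $z_n$. Then $f(z_n)=f(y)+F(y,z_n)$, so
\[
0\leq H(0,w_n,z_n)-\big(f(z_n)-f(w_n)\big)\leq f(w_n)-f(y).
\]
Fix $\delta\in(0,w)$. If $y\geq w_n-\delta n$, the right-hand side is at most $f(w_n)-f(\lfloor w_n-\delta n\rfloor)$.

Suppose that $y<w_n-\delta n$. The chain steps from $y$ over $w_n$, so $\zeta(y,w_n)\leq f(N)$. On $\Omega_n$, (b) and (c) force $w_n-y<R(y)+\eps_nn$. By the uniformity in \eqref{eq:poisson}, the probability that some site $j\in[0,w_n-\delta n]$ satisfies $|R(j)-(w_n-j)|\leq\eps_nn$ tends to $0$. Outside this event, (a) applies and gives $f(w_n)-f(y)\leq\zeta(y,w_n)\leq\eps_na(n)$.

Altogether,
\[
0\leq\E[H(0,w_n,z_n)]-\big(a(z_n)-a(w_n)\big)\leq a(w_n)-a(\lfloor w_n-\delta n\rfloor)+o(a(n)).
\]
Letting $n\to\infty$ and then $\delta\to0$ proves \eqref{eq:increments}.

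\smallskip\noindent\underline{Step 2}: shifting the origin. Let $0<x<w<z$ be such that $w$, $z$, $w-x$ and $z-x$ are continuity points of $\alpha$. Put $x_n:=\lfloor nx\rfloor$, and define $w_n,z_n$ in the same way. We compare
\[
H_0:=H(0,w_n,z_n)\quad\text{and}\quad H_1:=H(x_n,w_n,z_n)\geq H_0.
\]
The two events
\begin{align*}
A_n&:=\{y+R(y)\leq w_n-\eps_nn\text{ for all }0\leq y<x_n-J\},\\
B_n&:=\{y+R(y)<z_n+\eps_nn\text{ for all }0\leq y<x_n-J\}
\end{align*}
are independent of $H_1$. By \eqref{eq:poisson}, their probabilities converge to the ESN probabilities \eqref{eq:ESN}, namely $(1-x/w)^\kappa$ and $(1-x/z)^\kappa$.

On $\Omega_n\setminus B_n$, (a) gives $H_0\leq\eps_na(n)$. Next, with probability tending to $1$, the inequality that defines $A_n$ holds at the $J$ sites of $[x_n-J,x_n)$. If $A_n\cap\Omega_n$ also occurs, then $H_0=H_1$. Indeed, by dropping initial steps, we may realise $H_0$ by a chain whose first step goes beyond $w_n$. If it started from $y<x_n$, then (b) would give $H_0\geq\zeta(y,w_n)>f(N)$, contradicting \eqref{eq:H}. Therefore
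\[
\P(A_n)\E[H_1]-o(a(n))\leq\E[H_0]\leq\P(B_n)\E[H_1]+o(a(n)).
\]
By \eqref{eq:increments} and translation invariance, $\alpha(z)-\alpha(w)$ lies between $(1-x/w)^\kappa$ and $(1-x/z)^\kappa$ times $\alpha(z-x)-\alpha(w-x)$.

Apply this to finer and finer partitions of $(w,z]$. It follows that the measure $s^\kappa\,\ddr\alpha(s)$ gives the same mass to $(w,z]$ and to $(w-x,z-x]$. For each $x>0$, this holds for all $z>w>x$ outside a countable set. The measure is thus a multiple of Lebesgue measure on $(0,\infty)$. Hence $\alpha$ is continuous, $\alpha(1)=1$, and
\begin{equation}\label{eq:alpha}
\alpha(x)=1+v(x^\theta-1)\qquad\text{for some }v\geq0.
\end{equation}
Since $\alpha\geq0$, we have $v\leq1$.

\smallskip\noindent\underline{Step 3}: $v=1$. Define $v_j\geq0$ by $a(2^{j+1})/a(2^j)=1+v_j(2^\theta-1)$. Every subsequential limit has the form \eqref{eq:alpha}. Hence $\limsup v_j\leq1$ and, for each $x>0$,
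\begin{equation}\label{eq:vj}
a(\lfloor2^jx\rfloor)/a(2^j)=1+v_j(x^\theta-1)+o(1).
\end{equation}
Taking $x=4$, we find
\[
v_{j+1}=\phi(v_j)+o(1),\qquad\phi(v):=\frac{2^\theta v}{1+v(2^\theta-1)}.
\]
The map $\phi$ is continuous and increasing, and $\phi(v)>v$ on $(0,1)$. The sequence $v_j$ does not tend to $0$, for otherwise $a(2^j)=2^{o(j)}$, contradicting Proposition \ref{prop:mean}. Choose $0<v_*<\limsup v_j$. For large $j$, $v_j\geq v_*$ implies $v_{j+1}\geq v_*$. Hence $l:=\liminf v_j$ is positive. It also satisfies $l\geq\phi(l)$, so $l=1$.

By \eqref{eq:vj}, $a(\lfloor2^jx\rfloor)/a(2^j)\to x^\theta$, and monotonicity makes this locally uniform in $x$. Placing $n$ between two consecutive powers of $2$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}

Fix $\lambda_i,d_i$ as in Lemma \ref{lem:volterra}. Let $D_i:=\lfloor nd_i\rfloor$ and $\lambda^{(n)}(j):=\sum_i\lambda_i\ind_{\{j>D_i\}}$. For $z\in\Z$, put
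\[
g_n(z):=\E\Big[\exp\Big(-\frac1{a(n)}\sum_i\lambda_if\big((z-D_i)^+\big)\Big)\Big].
\]
Fix $x>0$ and $\delta\in(0,1)$. Set $K:=x+2$, $z:=\lfloor nx\rfloor$ and $z_i:=(z-D_i)^+$. We show that $g_n$ nearly solves \eqref{eq:volterra}.

\smallskip\noindent\underline{Step 1}: telescoping. Let $\psi(w):=\sum_i\lambda_i(f(z_i)-f(w))^+/a(n)$. Then $\psi(z)=0$, and
\[
\psi(w)-\psi(w+1)=\lambda^{(n)}(z-w)\frac{\Delta(w)}{a(n)}.
\]
Since $\sum_{w<z}\Delta(w)^2\leq\tau^*_Nf(N)$, Lemma \ref{lem:L2} gives
\begin{equation}\label{eq:telescope}
1-g_n(z)=\E\sum_{w=0}^{z-1}\big(e^{-\psi(w+1)}-e^{-\psi(w)}\big)
=\E\sum_{w=0}^{z-1}\lambda^{(n)}(z-w)\frac{\Delta(w)}{a(n)}e^{-\psi(w+1)}+o(1).
\end{equation}
We want to replace $\psi(w+1)$ by
\[
\tilde\psi(w):=\frac1{a(n)}\sum_i\lambda_iF(w',z_i\vee w'),\qquad w'=w+J+1.
\]
This variable is independent of $\Delta(w)$, and $\E[e^{-\tilde\psi(w)}]=g_n(z-w')$.

\smallskip\noindent\underline{Step 2}: little time is spent where the ESN is positive. Call $w\in[0,z)$ \textit{covered} if $y+R(y)\geq w'+\delta n/2$ for some $0\leq y<w'$. Such a site $y$ has $R(y)>\delta n/2$, and
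\[
y-J\leq w<w+1\leq y+R(y)-\delta n/2.
\]
On $\Omega_n$ and for large $n$, (a) and (c) show that the sum of $\Delta(w)$ over the sites $w$ covered by a given $y$ is at most $(J+1)\eps_na(n)$. By \eqref{eq:poisson}, the number of sites $y\in[0,N]$ with $R(y)>\delta n/2$ is bounded in probability. Thus $a(n)^{-1}\sum_{w\text{ covered}}\Delta(w)\to0$ in probability, and in $L^1$ by Lemma \ref{lem:L2}.

\smallskip\noindent\underline{Step 3}: the front restarts at the other sites. Work on $\Omega_n$ with $n$ large. Suppose that $w$ is not covered and that $z_i\geq w'$. Let $y'$ be the first point at least $w'$ of an optimal chain from $0$ to $z_i$. Then $y'\leq w'+\delta n$, for otherwise (b) and (c) would forbid the step that arrives at $y'$. Therefore
\[
f(w')+F(w',z_i)\geq f(z_i)=f(y')+F(y',z_i)\geq f(w')+F(w',z_i)-F(w',w'+\lceil\delta n\rceil).
\]
Moreover $0\leq f(w')-f(w+1)\leq J\tau_N^*$, which also handles the indices with $z_i<w'$. We obtain
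\[
|\psi(w+1)-\tilde\psi(w)|\leq\frac{|\lambda|}{a(n)}\big(J\tau^*_N+F(w',w'+\lceil\delta n\rceil)\big).
\]
By independence and Proposition \ref{prop:RV},
\[
\frac1{a(n)^2}\,\E\sum_{w<z}\Delta(w)F(w',w'+\lceil\delta n\rceil)=\frac{a(z)\,a(\lceil\delta n\rceil)}{a(n)^2}\longrightarrow x^\theta\delta^\theta.
\]
With Step 2 and Lemma \ref{lem:L2}, this shows that the replacement changes \eqref{eq:telescope} by at most $|\lambda|^2x^\theta\delta^\theta+o(1)$. Since $\delta$ is arbitrary,
\begin{equation}\label{eq:discretevolterra}
1-g_n(z)=\sum_{w=0}^{z-1}\lambda^{(n)}(z-w)\,g_n(z-w')\,\frac{a(w+1)-a(w)}{a(n)}+o(1).
\end{equation}

\smallskip\noindent\underline{Step 4}: identification of the limit. The functions $x\mapsto g_n(\lfloor nx\rfloor)$ are non-increasing with values in $[0,1]$. Let $\tilde g$ be a subsequential limit given by Helly's theorem. By Proposition \ref{prop:RV}, the measure with mass $(a(w+1)-a(w))/a(n)$ at $w/n$ converges weakly on compact intervals to $\theta w^{\theta-1}\ddr w$. This limit has no atoms, and $\lambda$ and $\tilde g$ have countably many discontinuities. We may thus pass to the limit in \eqref{eq:discretevolterra}, and $\tilde g$ solves \eqref{eq:volterra} at its continuity points.

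By Lemma \ref{lem:volterra} and monotonicity, $\tilde g=g$ on $(0,\infty)$. Given $x_1,\dots,x_k>0$, take $x=\max_ix_i$ and $d_i=x-x_i$. Then $|z_i-\lfloor nx_i\rfloor|\leq1$, which is harmless since $\tau^*_N/a(n)\to0$ in probability. So the joint Laplace transforms of $f(\lfloor n\,\cdot\rfloor)/a(n)$ converge to those of $\ell$.

By Lemma \ref{lem:F}-(iii), $f$ may be replaced by $T$. The processes are non-decreasing and the limit is continuous. Convergence of finite-dimensional laws therefore implies \eqref{eq:main}, see \cite{Bingham}. The properties of $a$ are Propositions \ref{prop:mean} and \ref{prop:RV}. The statement on $X$ follows from $\{X_t\geq z\}=\{T(z)\leq t\}$ and $a(\hat a(t))\sim t$. \qed

\subsection{Proof of Theorem \ref{thm:line}}

Let $T^{\rm ex}(n):=T^\Z(n)\wedge T^\Z(-n)$. It is the infimum of the durations of chains that start from $0$ and stay in $(-n,n)$ until a last step to $\pm n$. We have $X^\Z_t\geq X_t$, and $X^\Z_t<n$ whenever $T^{\rm ex}(n)>t$. By Theorem \ref{thm:limit} and the regular variation of $a$, it suffices to prove two facts:
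\begin{itemize}
\item if $\kappa=0$, then $T^{\rm ex}(n)/a(n)\geq1-o(1)$ in probability;
\item if $\kappa>0$, then $a(n)/T^{\rm ex}(n)$ is bounded in probability.
\end{itemize}

Let $0\leq x\leq w<z$ be integers. Consider a chain from $0$ that stays in $(-z,z)$ and ends at $z$, and look at its last point $y\leq w$. If $y<x$, the next step lasts at least $\zeta(y,w)$. Otherwise, by Lemma \ref{lem:F}-(ii), the rest of the chain lasts at least $F(y,z)$. The duration of the chain is therefore at least
\begin{equation}\label{eq:cross}
H(x,w,z)\wedge\min_{-z<y<x}\zeta(y,w).
\end{equation}
Chains that end at $-z$ obey the mirror image of this bound.

\smallskip\noindent\underline{Case $\kappa=0$}. Take $(x,w,z)=(0,\lfloor\delta n\rfloor,n)$. By \eqref{eq:poisson}, with probability tending to $1$, $R(y)\leq\delta n/2$ for all $|y|\leq n$. On $\Omega_n$, the second term of \eqref{eq:cross} is then at least $a(n)/\eps_n$. The first term is at least $f(n)-f(\lfloor\delta n\rfloor)=(1-\delta+o(1))a(n)$ in probability, by \eqref{eq:H} and Theorem \ref{thm:limit}. The same holds for the mirror image, and $\delta$ is arbitrary.

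\smallskip\noindent\underline{Case $\kappa>0$}. Since $\E[\ell_2-\ell_1]>0$, there is $\gamma>0$ with $\P(\ell_2-\ell_1>\gamma)>0$. For $\delta\in(0,1/2)$ and large $m$, let $\mathcal B_m$ be the intersection of three events:
\[
\{H(m,2m,3m)\geq\gamma a(m)\},\quad\text{its mirror image},\quad\{L(y)\leq m\Lambda(m)/2\text{ for all }\delta m<|y|<3m\}.
\]
The first two have probabilities bounded away from $0$, by \eqref{eq:H} and Theorem \ref{thm:limit}. The third has probability at least $e^{-12\kappa}-o(1)$, by \eqref{eq:poisson}. Given $\eta$, the three events are independent, and their conditional probabilities are non-increasing functions of $\eta$. By Harris' inequality, $\P(\mathcal B_m)\geq p_0$ for large $m$, where $p_0>0$ does not depend on $\delta$.

Let $\mathcal I_m$ be the event that $L(y)\leq m\Lambda(m)/2$ for all $|y|\leq\delta m$. By \eqref{eq:poisson}, $\P(\mathcal I_m^c)\leq5\delta$ for large $m$. Take $K=3$ in Lemma \ref{lem:cutoff}. On $\mathcal B_m\cap\mathcal I_m\cap\Omega_m$, (b) and \eqref{eq:cross} with $(x,w,z)=(m,2m,3m)$ give $T^{\rm ex}(3m)\geq\gamma a(m)$ for large $m$.

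Now let $m_j:=\lfloor n(\delta/4)^j\rfloor$ for $1\leq j\leq k$. The event $\mathcal B_m$ depends only on the data at the sites with $\delta m<|y|<3m$. So the events $\mathcal B_{m_j}$ are independent for large $n$. Since $T^{\rm ex}$ is non-decreasing and $3m_j\leq n$,
\[
\limsup_{n\to\infty}\P\big(T^{\rm ex}(n)<\gamma a(m_k)\big)\leq(1-p_0)^k+5k\delta.
\]
The right-hand side is arbitrarily small if we choose $k$ large and then $\delta$ small. Finally, $a(m_k)/a(n)\to(\delta/4)^{k\theta}>0$. \qed

\subsection{Proof of Theorem \ref{thm:rate}}

By Theorems \ref{thm:limit} and \ref{thm:line}, $\ln(X_t/\hat a(t))$ and $\ln(X^\Z_t/\hat a(t))$ are bounded in probability as $t\to\infty$. Let $n:=\hat a(t)$. Since $a(n)\sim t$, Proposition \ref{prop:mean} gives $\ln(n/t)\sim\Lambda(n)$. By $\mathbb H$,
\[
\Lambda(n)-\Lambda(t)=(\kappa+o(1))\ln(n/t)=(\kappa+o(1))\Lambda(n).
\]
Hence $\ln(n/t)\sim\Lambda(t)/(1-\kappa)$. As $\Lambda(t)\to\infty$, the theorem follows. \qed

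\begin{thebibliography}{99}

\bibitem{AMPR} O.~S.~M. Alves, F.~P. Machado, S.~Yu. Popov and K.~Ravishankar, \emph{The shape theorem for the frog model with random initial configuration}, Markov Process. Related Fields \textbf{7} (2001), 525--539.

\bibitem{BDK} V.~Bezborodov, L.~Di Persio and T.~Krueger, \emph{The continuous-time frog model can spread arbitrarily fast}, arXiv:2005.12970.

\bibitem{BDKu} V.~Bezborodov, L.~Di Persio and P.~Kuchling, \emph{Explosion and non-explosion for the continuous-time frog model}, arXiv:2203.01592.

\bibitem{BK} V.~Bezborodov and T.~Krueger, \emph{Linear and superlinear spread for stochastic combustion growth process}, arXiv:2008.10585.

\bibitem{Bingham} N.~H. Bingham, \emph{Limit theorems for occupation times of Markov processes}, Z. Wahrsch. Verw. Gebiete \textbf{17} (1971), 1--22.

\bibitem{CQR} F.~Comets, J.~Quastel and A.~F. Ram\'irez, \emph{Fluctuations of the front in a one dimensional model of $X+Y\to2X$}, Trans. Amer. Math. Soc. \textbf{361} (2009), 6165--6189.

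\bibitem{DK} D.~A. Darling and M.~Kac, \emph{On occupation times for Markoff processes}, Trans. Amer. Math. Soc. \textbf{84} (1957), 444--458.

\bibitem{DHL} M.~Deijfen, T.~Hirscher and F.~Lopes, \emph{Competing frogs on $\Z^d$}, Electron. J. Probab. \textbf{24} (2019).

\bibitem{Dombry} C.~Dombry, \emph{Extremal shot noises, heavy tails and max-stable random fields}, Extremes \textbf{15} (2012), 129--158.

\bibitem{FFS} P.~J. Fitzsimmons, B.~Fristedt and L.~A. Shepp, \emph{The set of real numbers left uncovered by random covering intervals}, Z. Wahrsch. Verw. Gebiete \textbf{70} (1985), 175--189.

\bibitem{FYESN} C.~Foucart and L.~Yuan, \emph{Extremal shot noise processes and random cutout sets}, arXiv preprint, 2023.

\bibitem{FY} C.~Foucart and L.~Yuan, \emph{Weak convergence of continuous-state branching processes with large immigration}, arXiv preprint, November 2023.

\bibitem{GM} J.-B. Gou\'er\'e and R.~Marchand, \emph{Continuous first-passage percolation and continuous greedy paths model: linear growth}, Ann. Appl. Probab. \textbf{18} (2008), 2300--2319.

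\bibitem{IK} A.~Iksanov and Z.~Kabluchko, \emph{Functional limit theorems for Galton--Watson processes with very active immigration}, Stochastic Process. Appl. \textbf{128} (2018), 291--305.

\bibitem{Lamperti} J.~Lamperti, \emph{Maximal branching processes and `long-range percolation'}, J. Appl. Probab. \textbf{7} (1970), 89--98.

\bibitem{RS} A.~F. Ram\'irez and V.~Sidoravicius, \emph{Asymptotic behavior of a stochastic combustion growth process}, J. Eur. Math. Soc. \textbf{6} (2004), 293--334.

\bibitem{Zerner} M.~P.~W. Zerner, \emph{Recurrence and transience of contractive autoregressive processes and related Markov chains}, Electron. J. Probab. \textbf{23} (2018).

\end{thebibliography}

\end{document}
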